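\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\def\l{\lambda}

\begin{document}

\title[Global bifurcation through the Leray--Schauder degree]{Global Bifurcation for Fredholm Operators through the Leray--Schauder Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the global bifurcation theorem for $\mc{C}^1$ Fredholm operators, in the form stated by L\'opez-G\'omez and Sampedro: the parities of the spectral intervals met by a compact component of non-trivial solutions add up to zero. No degree for Fredholm maps is used. Instead we show that, near any compact set of solutions, one implicit Newton step turns the equation into a fixed point equation for a compact map, with the same solutions and the same parities. The global theorem, and also the local one, then follow from the Leray--Schauder degree.
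\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper revisits the global bifurcation theorem of L\'opez-G\'omez and Sampedro \cite[Ths. 5.9 and 5.12]{LGS}. The theorem concerns an equation $\mf{F}(\l,u)=0$ between Banach spaces, where $\mf{F}$ is of class $\mc{C}^1$, $\mf{F}(\l,0)=0$, and $D_u\mf{F}$ is Fredholm of index zero. The values of $\l$ where $D_u\mf{F}(\l,0)$ is singular are enclosed in separated intervals, and each compact one among these receives a parity in $\{-1,0,1\}$. The theorem asserts that the parities of the intervals met by a compact component of non-trivial solutions have sum zero. The global alternative of Rabinowitz \cite{Ra} is an immediate consequence.

For compact perturbations of the identity, this sum formula grew out of \cite{Ra} through the work of Nirenberg \cite{Ni}, Ize \cite{Iz} and Magnus \cite{Ma}; see also \cite{LG}. For Fredholm maps it was proved by L\'opez-G\'omez and Mora-Corral \cite{LGMC} with the degree of Benevieri and Furi \cite{BF}, and again in \cite{LGS} with the degree of Fitzpatrick, Pejsachowicz and Rabier \cite{FPRa,FPRb,PR}. All the proofs known to us start from such a degree, and most of the difficulty lies in constructing it. One has to orient Fredholm maps and to track the orientation along homotopies. Moreover, the Sard--Smale theorem does not apply to $\mc{C}^1$ homotopies. This is overcome in \cite{PR} by an approximation theorem, and in \cite{BF} by a reduction to oriented finite-dimensional manifolds.

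We show that this construction can be dispensed with. Near a compact set of solutions, choose finite-rank operators $K(x)$, continuous in $x=(\l,u)$ and with values in one finite-dimensional space $W$, so that $D_u\mf{F}(x)+K(x)$ is invertible. Let $G(x)$ be the small solution $v$ of
\begin{equation}\label{1.1}
\mf{F}(\l,u-v)=K(x)v.
\end{equation}
Then $G$ has the same zeros as $\mf{F}$. Moreover, \eqref{1.1} places $(\l,u-G(x))$ in $\mf{F}^{-1}(W)$, which is locally compact. So $G$ is a compact perturbation of the identity. Its linearization at $u=0$ is precisely the operator whose Leray--Schauder degree defines the parity. The whole reduction takes a partition of unity and the contraction principle. It replaces the Fredholm degree, the theory of orientation, and the homotopy theorems of \cite[Sec. 3]{LGS}.

Several ingredients are borrowed. The existence of $K$ is a form of the parametrix theorem of Fitzpatrick and Pejsachowicz \cite{FP2}, who used parametrices to convert \emph{quasilinear} Fredholm maps into compact fields; we include a proof. Rewriting an equation as $u=(\mf{F}+K)^{-1}Ku$ with a fixed $K$ is an old device, familiar for linear principal parts from the coincidence degree of Mawhin \cite{Maw}. Finite-rank corrections of nonlinear Fredholm maps are also classical; see Isnard \cite{Is} and the survey \cite{BZS}. The final count of indices is a compressed version of the argument in \cite{Ra,Ni,LG,LGS}. The step that we have not seen elsewhere is \eqref{1.1}, where $K$ varies with the point and the equation is solved only near that point. In a different direction, Skiba and Waterstraat \cite{SW} have recently obtained local bifurcation from vector bundles and homology. Their reduction takes place near the trivial branch and gives no global statement.

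The paper is arranged as follows. Section \ref{S2} states the classical facts that we use. Section \ref{S3} proves the reduction. Section \ref{S4} derives the local theorem \cite[Th. 4.1]{LGS}, and Section \ref{S5}, which is independent of Section \ref{S4}, proves the global theorem. The analytic and unilateral results of \cite{LGS} are not discussed.

In what follows, $U$ and $V$ are real Banach spaces. We write $GL(U,V)$ for the isomorphisms from $U$ to $V$, $\Phi_0(U,V)$ for the Fredholm operators of index zero, and $R[T]$ for the range of an operator $T$. The open ball of radius $\rho$ about $0$ in $U$ is $B_\rho$. For a set $E\subset\R\times U$ and a map $G$ we put $E_\l:=\{u:(\l,u)\in E\}$ and $G_\l:=G(\l,\cdot)$.

\section{Leray--Schauder index and parity}\label{S2}

\noindent Let $\mc{O}\subset\R\times U$ be open. A continuous map $G:\mc{O}\to U$ is a \emph{compact field} if $(\l,u)\mapsto u-G(\l,u)$ has relatively compact range. If $E$ is a compact, relatively open subset of $G_\l^{-1}(0)$, its \emph{index} $\ind(G_\l,E)$ is the Leray--Schauder degree of $G_\l$ on any sufficiently small open neighborhood of $E$. We need three standard properties of the degree \cite{LS,De}: additivity, generalized homotopy invariance and linearization.
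\begin{enumerate}
\item[(D1)] The index is additive over disjoint sets, and $\ind(G_\l,\emptyset)=0$.
\item[(D2)] Let $\Delta$ be a compact interval and $E$ a compact, relatively open subset of $G^{-1}(0)\cap(\Delta\times U)$. Then $\ind(G_\l,E_\l)$ does not depend on $\l\in\Delta$.
\item[(D3)] If $G_\l(0)=0$ and $G_\l$ has an invertible Fr\'echet derivative $M$ at $0$, then $0$ is an isolated zero and $\ind(G_\l,\{0\})=\deg M\in\{-1,1\}$. Here $\deg M$ is the Leray--Schauder degree of $M$ on $B_1$.
\end{enumerate}

Let $\mf{L}:[\alpha,\beta]\to\Phi_0(U,V)$ be a continuous path with invertible endpoints. A \emph{parametrix} of $\mf{L}$ is a continuous path $\mf{P}:[\alpha,\beta]\to GL(V,U)$ such that every $\mf{P}(\l)\mf{L}(\l)-I_U$ is compact. The \emph{parity} of Fitzpatrick and Pejsachowicz \cite{FP1,FP2} is defined by
\begin{equation}\label{2.1}
\sigma(\mf{L},[\alpha,\beta]):=\deg(\mf{P}(\alpha)\mf{L}(\alpha))\cdot\deg(\mf{P}(\beta)\mf{L}(\beta)),
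\end{equation}
and it does not depend on the parametrix.

Some hypotheses in \cite{LGS} are phrased through the generalized algebraic multiplicity $\chi$. Let $\mf{L}_\omega$ be any analytic path homotopic to $\mf{L}$ through Fredholm paths with invertible endpoints, and let $\chi[\mf{L}_\omega,[\alpha,\beta]]$ be the sum of the multiplicities of its eigenvalues. By \cite{JJ},
\begin{equation}\label{2.2}
\sigma(\mf{L},[\alpha,\beta])=(-1)^{\chi[\mf{L}_\omega,[\alpha,\beta]]}.
\end{equation}
Thus the condition that $\chi$ be odd is the condition $\sigma=-1$. This translation is our only use of \eqref{2.2}.

We also need the separation lemma of Whyburn \cite[Ch. I, (9.3)]{W}.

\begin{lemma}\label{L2.1}
Let $M_0$ and $M_1$ be closed subsets of a compact metric space $M$. If no component of $M$ meets both, then some compact open subset of $M$ contains $M_0$ and is disjoint from $M_1$.
\end{lemma}

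\section{Reduction to a compact field}\label{S3}

\noindent In this section $\mc{U}\subset\R\times U$ is open and convex, and $\mf{F}\in\mc{C}^1(\mc{U},V)$ satisfies
$$
A(x):=D_u\mf{F}(x)\in\Phi_0(U,V)\quad\text{for all } x=(\l,u)\in\mc{U}.
$$
We set $\mf{L}(\l):=A(\l,0)$. Every $x_0\in\mc{U}$ admits a finite-rank operator $K$ with $A(x_0)+K$ invertible, and then $A(x)+K$ is invertible for all $x$ near $x_0$.

This implies that $\mf{F}$ is locally proper, as observed by Smale \cite{Sm}. Indeed, on a small closed ball about $x_0$ the map $(\l,u)\mapsto(\l,\mf{F}(\l,u)+Ku)$ is bi-Lipschitz, while $\l$ and $Ku$ stay in compact sets. Hence every sequence in the ball along which $\mf{F}$ converges has a convergent subsequence. Taking finite unions of balls, we obtain:
\begin{enumerate}
\item[(P)] Every compact subset of $\mc{U}$ has a closed neighborhood $\mc{M}\subset\mc{U}$ such that $\mc{M}\cap\mf{F}^{-1}(Q)$ is compact for all compact $Q\subset V$.
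\end{enumerate}

The first step is to make the correction $K$ depend continuously on the point.

\begin{lemma}\label{L3.1}
Let $Z\subset\mc{U}$ be compact. There are a finite-dimensional subspace $W\subset V$, an open neighborhood $\mc{N}\subset\mc{U}$ of $Z$ and a continuous map $T:\mc{N}\to GL(U,V)$ such that $R[T(x)-A(x)]\subset W$ for all $x\in\mc{N}$.
\end{lemma}

\begin{proof}
Fix $x_0\in Z$, and let $X$ be the union of the segments from $x_0$ to the points of $Z$. Since $X$ is compact, it is covered by finitely many open sets $\mc{U}_i\subset\mc{U}$, with $x_0\in\mc{U}_1$, on each of which $A(x)+K_i$ is invertible for some finite-rank operator $K_i$. Put $W:=\sum_i R[K_i]$. For operators with values in $V$, write $B\equiv B'$ if $R[B-B']\subset W$. This relation is preserved by composition on the right.

Let $\{\phi_i\}$ be a continuous partition of unity on $\mc{U}':=\bigcup_i\mc{U}_i$, subordinate to $\{\mc{U}_i\}$. For $x,y\in\mc{U}'$ define
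$$
S(x):=\sum_i\phi_i(x)[A(x)+K_i]^{-1},\qquad g(x,y):=I_U+S(x)[A(y)-A(x)].
$$
Then $A(x)S(x)\equiv I_V$, and therefore
\begin{equation}\label{3.1}
A(x)g(x,y)\equiv A(y).
\end{equation}
On $X\times X$ the map $g$ is uniformly continuous and equals $I_U$ on the diagonal. So there is an integer $k\geq1$ such that $g(x,y)$ is invertible whenever $x,y\in X$ and $\|x-y\|\leq\frac1k\diam X$. Given $x$, put $x_j:=x_0+\frac jk(x-x_0)$ and
$$
T(x):=[A(x_0)+K_1]\,g(x_0,x_1)\,g(x_1,x_2)\cdots g(x_{k-1},x_k).
$$
This is defined and continuous on the open set of those $x$ for which all the $x_j$ lie in $\mc{U}'$. Applying \eqref{3.1} $k$ times gives $T(x)\equiv A(x_k)=A(x)$. For $x\in Z$ every factor is invertible, so $T$ is invertible on a neighborhood $\mc{N}$ of $Z$.
\end{proof}

The next result is the key to the paper.

\begin{theorem}[\textbf{Reduction}]\label{T3.2}
Let $Z\subset\mf{F}^{-1}(0)$ be compact. There are an open neighborhood $\mc{O}\subset\mc{U}$ of $Z$ and a compact field $G:\mc{O}\to U$ with the following properties:
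\begin{enumerate}
\item[{\rm (a)}] $G^{-1}(0)=\mf{F}^{-1}(0)\cap\mc{O}$.
\item[{\rm (b)}] If $[\alpha,\beta]\times\{0\}\subset Z$ and $\mf{L}(\alpha),\mf{L}(\beta)\in GL(U,V)$, then $0$ is an isolated zero of $G_\alpha$ and of $G_\beta$, and
$$
\ind(G_\alpha,\{0\})\cdot\ind(G_\beta,\{0\})=\sigma(\mf{L},[\alpha,\beta]).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $W$, $\mc{N}$ and $T$ from Lemma \ref{L3.1}, and a neighborhood $\mc{M}$ of $Z$ from (P). For $x=(\l,u)\in\mc{N}$ and small $v\in U$, set
$$
\Theta_x(v):=T(x)^{-1}[\mf{F}(\l,u-v)+A(x)v].
$$
Both $\Theta_x(v)$ and its derivative in $v$,
$$
D\Theta_x(v)=T(x)^{-1}[A(\l,u)-A(\l,u-v)],
$$
are continuous in $(x,v)$ and vanish on the compact set $Z\times\{0\}$. Hence there are $\rho>0$ and an open neighborhood $\mc{O}\subset\mc{N}$ of $Z$ such that
$$
(\l,u-v)\in\mc{M}\quad\text{and}\quad\|D\Theta_x(v)\|\leq\tfrac12\qquad\text{for } x\in\mc{O},\ \|v\|\leq\rho.
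$$
After shrinking $\mc{O}$, we may also assume that $\|\Theta_x(0)\|\leq\rho/2$ on $\mc{O}$ and that $T-A$ is bounded there. Then $\Theta_x$ maps $\overline{B}_\rho$ into itself and is a contraction with constant $\frac12$. Its unique fixed point $G(x)$ depends continuously on $x$, and
\begin{equation}\label{3.2}
\|G(x)\|\leq2\|\Theta_x(0)\|=2\|T(x)^{-1}\mf{F}(x)\|.
\end{equation}
The fixed point equation reads
\begin{equation}\label{3.3}
\mf{F}(\l,u-G(x))=[T(x)-A(x)]G(x).
\end{equation}
Property (a) follows from \eqref{3.2} and \eqref{3.3}. The right-hand side of \eqref{3.3} stays in a bounded subset of $W$, and so in a compact set $Q$. Thus $(\l,u-G(x))$ stays in the compact set $\mc{M}\cap\mf{F}^{-1}(Q)$, and $G$ is a compact field.

To prove (b), fix $\l\in[\alpha,\beta]$ and let $u\to0$. Since $\mf{F}(\l,0)=0$, \eqref{3.2} gives $v:=G(\l,u)=O(\|u\|)$. Therefore
$$
\mf{F}(\l,u-v)+A(\l,u)v=\mf{L}(\l)(u-v)+\mf{L}(\l)v+o(\|u\|)=\mf{L}(\l)u+o(\|u\|).
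$$
As $v=\Theta_x(v)$, it follows that
$$
G(\l,u)=\mf{P}(\l)\mf{L}(\l)u+o(\|u\|),\qquad\text{where }\ \mf{P}(\l):=T(\l,0)^{-1}.
$$
The operator $\mf{P}(\l)\mf{L}(\l)-I_U=\mf{P}(\l)[A(\l,0)-T(\l,0)]$ has finite rank, so $\mf{P}$ is a parametrix of $\mf{L}$. Now (b) follows from (D3) and the definition \eqref{2.1}.
\end{proof}

\section{Local Bifurcation Theory}\label{S4}

\noindent From now on, $\Sigma(\mf{L})$ is the set of $\l$ for which $\mf{L}(\l)=D_u\mf{F}(\l,0)$ is not invertible. When $\mf{F}(\l,0)=0$ for all $\l$, the implicit function theorem shows that solutions with $u\neq0$ cannot accumulate at $(\l,0)$ unless $\l\in\Sigma(\mf{L})$. In view of \eqref{2.2}, the following result is \cite[Th. 4.1]{LGS}.

\begin{theorem}[\textbf{Local bifurcation}]\label{T4.1}
Let $\Delta=[\l_-,\l_+]$, and let $\mf{F}$ be of class $\mc{C}^1$ near $\Delta\times\{0\}$, with $\mf{F}(\l,0)=0$ and $\mf{L}(\l)\in\Phi_0(U,V)$. Assume that $\mf{L}(\l_\pm)\in GL(U,V)$ and $\sigma(\mf{L},\Delta)=-1$. Then, for every small $\eta>0$, some component of
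$$
M:=\{(\l,u)\in\Delta\times\overline{B}_\eta:\ \mf{F}(\l,u)=0,\ \text{and } u\neq0\text{ or }\l\in\Sigma(\mf{L})\}
$$
meets both $\Sigma(\mf{L})\times\{0\}$ and $\{\|u\|=\eta\}$. In particular, solutions with $u\neq0$ accumulate at $(\l_0,0)$ for some $\l_0\in(\l_-,\l_+)$.
\end{theorem}

\begin{proof}
Since $\Phi_0(U,V)$ is open, Theorem \ref{T3.2} applies to $Z:=\Delta\times\{0\}$ in a convex neighborhood of $Z$. Take $\eta$ so small that $\Delta\times\overline{B}_\eta\subset\mc{O}$ and that $0$ is the only zero of $G_{\l_\pm}$ in $\overline{B}_\eta$. The set $M$ is a closed bounded set of zeros of a compact field, so it is compact.

If there is no such component, Lemma \ref{L2.1} gives a compact open subset $C$ of $M$ that contains $M\cap Z$ and misses $\{\|u\|=\eta\}$. The zeros over $\Delta$ outside $E:=C\cup Z$ are the points of $M\setminus C$ and the zeros with $\|u\|\geq\eta$, and these form a closed set. So (D2) applies to $E$. As $E_{\l_\pm}=\{0\}$, Theorem \ref{T3.2}(b) yields $\sigma(\mf{L},\Delta)=1$, a contradiction.

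Finally, $\|u\|$ takes every value in $[0,\eta]$ on the component. The last assertion thus follows from the compactness of $M$.
\end{proof}

\section{Global Bifurcation Theory}\label{S5}

\noindent In this section $\mf{F}\in\mc{C}^1(\R\times U,V)$ satisfies:
\begin{enumerate}
\item[(F1)] $\mf{F}$ vanishes on $\mc{T}:=\R\times\{0\}$.
\item[(F2)] $D_u\mf{F}(\l,u)\in\Phi_0(U,V)$ for all $(\l,u)\in\R\times U$.
\end{enumerate}
Two more hypotheses are made in \cite{LGS}. One is orientability, which plays no role here and is in any case automatic on $\R\times U$ \cite{FPRa}. The other is properness on closed bounded sets, which we need only to conclude that bounded components are compact. We keep the definitions of \cite[Sec. 5]{LGS}.

\begin{definition}
An admissible ordered family for $\Sigma(\mf{L})$ is a locally finite family $\mc{J}=\{J_n\}_{n=r}^s$, $-\infty\leq r\leq s\leq\infty$, of disjoint non-empty open intervals that do not meet $\Sigma(\mf{L})$, with $J_{n-1}$ to the left of $J_n$ for each $n$.
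\end{definition}

Fix such a family, and put
$$
I_n:=[\sup J_{n-1},\inf J_n]\quad(r<n\leq s),\qquad\Lambda:=\R\setminus\bigcup_nJ_n.
$$
By local finiteness, the components of the closed set $\Lambda$ are the intervals $I_n$ and at most two half-lines, and each of them is open in $\Lambda$. The \emph{set of non-trivial solutions} is
$$
\mc{S}:=\big(\mf{F}^{-1}(0)\setminus\mc{T}\big)\cup\big(\Lambda\times\{0\}\big).
$$
It is closed, because $\Sigma(\mf{L})\subset\Lambda$. Choose points $\l_n\in J_n$ and signs $a_n\in\{-1,1\}$ such that
\begin{equation}\label{5.1}
a_{n-1}a_n=\sigma(\mf{L},[\l_{n-1},\l_n]).
\end{equation}
This determines the $a_n$ up to a common sign, which is immaterial below. The \emph{$\mc{J}$-parity} of $I_n$ is
$$
\mc{P}(I_n):=\frac{a_n-a_{n-1}}{2}.
$$
For a component $\mf{C}$ of $\mc{S}$, let $\mc{B}(\mf{C})$ be the set of those $n$ for which $\mf{C}$ meets $I_n\times\{0\}$. We can now prove the main theorem, \cite[Th. 5.9]{LGS}.

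\begin{theorem}[\textbf{Global bifurcation}]\label{T5.2}
Assume {\rm (F1)} and {\rm (F2)}, and let $\mf{C}$ be a compact component of $\mc{S}$. Then $\mc{B}(\mf{C})$ is finite and
\begin{equation}\label{5.2}
\sum_{n\in\mc{B}(\mf{C})}\mc{P}(I_n)=0.
\end{equation}
In particular, this holds for every bounded component when $\mf{F}$ is proper on closed bounded sets.
\end{theorem}

\begin{proof}
\emph{Step 1: isolating $\mf{C}$.} The set $\mf{C}$ contains every component of $\Lambda\times\{0\}$ that it meets. Being compact, it meets no half-line and only finitely many of the sets $I_n\times\{0\}$. So $\mc{B}:=\mc{B}(\mf{C})$ is finite, and we may suppose it is non-empty. Moreover $\mf{C}\cap\mc{T}=I\times\{0\}$, where $I:=\bigcup_{n\in\mc{B}}I_n$.

By (P), there is a closed neighborhood $\mc{M}$ of $\mf{C}$ such that $\mc{S}\cap\mc{M}$ is compact. We may take it disjoint from the closed set $(\Lambda\setminus I)\times\{0\}$. Apply Lemma \ref{L2.1} in $\mc{S}\cap\mc{M}$ to the sets $\mf{C}$ and $\mc{S}\cap\partial\mc{M}$. This gives a compact set $C\supset\mf{C}$ that is open in $\mc{S}$. Hence
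\begin{equation}\label{5.3}
\mf{F}^{-1}(0)=C\cup\mc{T}\cup(\mc{S}\setminus C),\qquad C\cap\mc{T}=I\times\{0\},
\end{equation}
and the three sets $C$, $\mc{T}$ and $\mc{S}\setminus C$ are closed.

\emph{Step 2: passing to a compact field.} Let $[\alpha,\beta]$ contain $\l_{n-1}$ and $\l_n$ for all $n\in\mc{B}$. Let $G$ be given by Theorem \ref{T3.2} for $Z:=C\cup([\alpha,\beta]\times\{0\})$. For $\l_n\in[\alpha,\beta]$, put $i_n:=\ind(G_{\l_n},\{0\})$. By Theorem \ref{T3.2}(b) and \eqref{5.1}, $i_{n-1}i_n=a_{n-1}a_n$ for consecutive such indices. After changing the common sign of the $a_n$ if necessary, we therefore have $i_n=a_n$ whenever $\l_n\in[\alpha,\beta]$.

\emph{Step 3: counting.} Over a compact interval disjoint from $I$, the set $C$ does not meet $\mc{T}\cup(\mc{S}\setminus C)$. By \eqref{5.3}, it is then open in the zero set over that interval. So
$$
d(\l):=\ind(G_\l,C_\l),\qquad\l\in\R\setminus I,
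$$
is defined, and by (D2) it is constant on each component of $\R\setminus I$. It vanishes on the two unbounded components, since $C_\l=\emptyset$ for large $|\l|$. Consequently, the jumps of $d$ across the intervals that make up $I$ have sum zero:
\begin{equation}\label{5.4}
\sum_{n\in\mc{B}}[d(\l_n)-d(\l_{n-1})]=0.
\end{equation}
Now let $n\in\mc{B}$ and $\Delta:=[\l_{n-1},\l_n]$. Since $\Delta\cap\Lambda=I_n$ and $I_n\times\{0\}\subset C$, the compact set $E:=(C\cup\mc{T})\cap(\Delta\times U)\subset Z$ does not meet $\mc{S}\setminus C$. By \eqref{5.3}, it is open in the zero set over $\Delta$. At each endpoint $\l$ of $\Delta$, the slice $E_\l$ is the disjoint union of $C_\l$ and $\{0\}$. Thus (D1) and (D2) give
$$
d(\l_{n-1})+a_{n-1}=d(\l_n)+a_n.
$$
That is, $2\mc{P}(I_n)=d(\l_{n-1})-d(\l_n)$, and \eqref{5.2} follows from \eqref{5.4}.
\end{proof}

\begin{corollary}[\textbf{Global alternative}]\label{C5.3}
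Assume {\rm (F1)} and {\rm (F2)}, and suppose that $\sigma(\mf{L},[\l_{n-1},\l_n])=-1$ for some $n$. Then the component $\mf{C}$ of $\mc{S}$ containing $I_n\times\{0\}$ satisfies at least one of the following:
\begin{enumerate}
\item[{\rm (i)}] $\mf{C}$ is not compact, and hence is unbounded if $\mf{F}$ is proper on closed bounded sets.
\item[{\rm (ii)}] $\mf{C}$ contains $I_m\times\{0\}$ for some $m\neq n$ with $\mc{P}(I_m)=-\mc{P}(I_n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{5.1}, $\mc{P}(I_n)=\pm1$. If $\mf{C}$ is compact, the sum \eqref{5.2} must also contain a term of the opposite sign.
\end{proof}

Taking $\l_{n-1}=\inf I_n-\delta$ and $\l_n=\sup I_n+\delta$ with $\delta>0$ small, and using \eqref{2.2}, we recover \cite[Th. 5.12]{LGS}.

\end{document}
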